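\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rev}{\overleftarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf}

\title{On Chowla's conjecture for the digital reverse in large bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville function, digital reverse, Chowla's conjecture, Dickman function.}
\subjclass{Primary: 11A63, 11N37; Secondary: 11N25, 05C50.}

\begin{document}

\begin{abstract}
We study whether the factorization of an integer is related to that of its digital reverse. We prove that the Liouville function at an $N$-digit integer is uncorrelated with every multiplicative function of modulus at most one at its reverse, as the base $g$ tends to infinity through all integers, uniformly for $2\le N\le(\log g)^{1/20}$. The same holds for every non-trivial permutation of the digits. We also show that the largest prime factors of the two integers are asymptotically independent.
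\end{abstract}

\maketitle

\section{Introduction}

A recurring question about digits is whether an operation on them preserves anything of the prime factorization. The best known operation is to read the digits backwards.

Take a base $g$ and a length $N\ge2$, and put $X=g^N$. For $0\le n<X$ and a permutation $\pi$ of $\{0,\dots,N-1\}$, write
\[
n=\sum_{0\le i<N}n_ig^i\quad(0\le n_i<g),\qquad n^\pi=\sum_{0\le i<N}n_{\pi(i)}g^i .
\]
The choice $\pi(i)=N-1-i$ gives the \textsl{digital reverse} $\rev n$. We allow zeros at both ends. Forbidding them would remove only $O(X/g)$ integers.

It is conjectured that an integer and its reverse are infinitely often both prime. As with twin primes, sieve methods run into the parity problem. For twin primes, the model question about parity is the two-point Chowla conjecture for the Liouville function $\lambda$, recently proved in \cite{OAI:Chowla}. Its counterpart for the reverse is
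\begin{equation}\label{eq:chowla}
\sum_{1\le n<X}\lambda(n)\lambda(\rev n)=o(X).
\end{equation}
Here $n$ and $\rev n$ are linear forms in the digits. However, their coefficients grow with $g$, and each form takes each of its values just once. Theorems on fixed forms therefore do not apply, and there is no spare variable to average over. We know of no earlier proof of \eqref{eq:chowla} for any length, even for the two-digit sum of $\lambda(ag+b)\lambda(bg+a)$.

We prove \eqref{eq:chowla} as $g\to\infty$, with no exceptional bases, for every fixed length and for lengths up to a power of $\log g$. Our method does not reach a fixed base with $N\to\infty$, and that case remains open. The result comes from the following general estimate.

\begin{theorem}\label{thm:main}
Let $2\le N\le(\log g)^{1/20}$, $\pi\ne\mathrm{id}$ and $A\ge1$. Let $f,h\colon\mathbb Z_{\ge0}\to\mathbb C$ be bounded by $1$ and satisfy the following conditions.
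\begin{enumerate}
\item[(i)] There are $\kappa\in\{\pm1\}$ and numbers $h_r$ of modulus $1$ such that
\[
f(rn)=\kappa f(n),\qquad h(rn)=h_rh(n)
\]
whenever $r\le\exp(\sqrt{\log g})$ is a prime not dividing $n$.
\item[(ii)] For all integers $m\ge1$ and all $y$ with $|\log(y/X)|\le\sqrt{\log g}$,
\[
\biggl|\sum_{1\le n\le y,\ m\mid n}f(n)\biggr|\le A\,\frac ym\cdot\frac{1+\log m}{\sqrt{\log g}} .
\]
\end{enumerate}
Then
\[
\sum_{0\le n<X}f(n)h(n^\pi)\ll_A\frac{X}{(\log\log g)^{1/100}} .
\]
\end{theorem}

Taking $\kappa=-1$ gives a strong form of \eqref{eq:chowla}.

\begin{corollary}[Chowla's conjecture for permuted digits]\label{cor:chowla}
Let $N$ and $\pi$ be as in Theorem~\ref{thm:main}. For every multiplicative function $h$ with $|h|\le1$,
\[
\sum_{1\le n<X}\lambda(n)h(n^\pi)\ll\frac{X}{(\log\log g)^{1/100}}
\]
with an absolute implied constant. The same holds with the M\"obius function $\mu$ in place of $\lambda$.
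\end{corollary}

In particular, each of the four values of $(\lambda(n),\lambda(\rev n))$ is taken by a proportion $\frac14+o(1)$ of the integers $n<X$. Taking $\kappa=1$ gives information on the largest prime factor $P^+(n)$. Let $\rho$ be the Dickman function.

\begin{corollary}[Joint Dickman law]\label{cor:dickman}
Let $N$ and $\pi$ be as in Theorem~\ref{thm:main}. For fixed $u,v\ge1$,
\begin{multline*}
\#\{1\le n<X: P^+(n)\le X^{1/u},\ P^+(n^\pi)\le X^{1/v}\}\\
=\rho(u)\rho(v)X+O_{u,v}\biggl(\frac{X}{(\log\log g)^{1/100}}\biggr).
\end{multline*}
\end{corollary}

Our one deep input is the zero-free half-plane for Dirichlet $L$-functions from the preprint \cite{OAI:QRH}. It is stated as Theorem~\ref{thm:QRH} and used only in Lemma~\ref{lem:primes}. Some information on zeros is to be expected here. Since $\rev n\equiv g^{N-1}n\pmod{g^2-1}$, a real character to this modulus does correlate with its reverse, and we must know that $\lambda$ does not imitate it.

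The joint arithmetic of $n$ and $\rev n$ has so far been studied in a fixed base. G\'omez-P\'erez and Shparlinski \cite{GS} raised questions of this kind. In base $2$, Dartyge, Martin, Rivat, Shparlinski and Swaenepoel \cite{DMRSS} counted the $n$ for which both numbers are squarefree, and showed that both are infinitely often almost prime. Dartyge, Rivat and Swaenepoel \cite{DRS} found infinitely many primes with an almost prime reverse in every base. These results rest on distribution in residue classes and do not detect the parity of the number of prime factors on both sides. For the pair $n,n+1$, logarithmically averaged forms of our corollaries are due to Tao \cite{Tao} and Ter\"av\"ainen \cite{Ter}. Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pil} strengthened Tao's estimate. The unweighted forms are proved in \cite{OAI:Chowla,OAI:Dickman}; see also Lichtman \cite{Lic}.

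Our proof compares the given sum with one in which the digits run over the longer range $[0,pg)$, for primes $p$ of size $g^{o(1)}$. In the longer range we can move the first form along a short progression while the second stays fixed, which gives cancellation. The comparison uses a graph with edges from $dn$ to $dn^\pi$. When $d$ is small compared with $g$, the digits of these two numbers agree up to the permutation and small carries, so the graph can be studied in small boxes of digit vectors.

Several ideas are borrowed. Dilation by primes comes from \cite{Tao}, and the trace method for the resulting graph from \cite{HR}. From \cite{OAI:Chowla} we take the use of a padding factor in $d$, which brings different primes to a common scale, and the comparison of true residues with independent ones. We implement both differently. To bound the trace, we use the classical symmetrization trick to attach a random sign to each prime, and split the vertices at random to make the degree small. What remains is a random signing of a locally tree-like graph, in the spirit of Bilu and Linial \cite{BL} and Mohanty, O'Donnell and Paredes \cite{MOP}. The restriction on $N$ arises because our walks must be longer than $N$, while the residues of one digit modulo more than $\log g$ large primes cannot be independent.

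\section{Notation}

Until the end of the proof of Theorem~\ref{thm:main} we keep its hypotheses. We may assume that $g$ is large. Implied constants depend at most on $A$. We put
\[
\LL=\log g,\qquad L=\log\log g,\qquad\delta=10^{-4},\qquad T_j=\exp(\LL^{j\delta}).
\]
The letters $p,r,\ell$ denote primes. Bold letters denote vectors in $\mathbb Z^N$ indexed by $0,\dots,N-1$, and $[0,y)^N$ is a set of such vectors. Two random variables are \textsl{$\epsilon$-close} if the total variation distance between their laws is $O(\epsilon)$.

We use the linear forms
\[
[\bv a]_1=\sum_{0\le i<N}a_ig^i,\qquad[\bv a]_2=\sum_{0\le i<N}a_{\pi(i)}g^i .
\]
Since $\pi\ne\mathrm{id}$, there is $i\le N-2$ with $\pi(i+1)\ne\pi(i)+1$. In terms of the standard basis, let $\bv v=\pm(g\bv e_{\pi(i)}-\bv e_{\pi(i+1)})$ and $s=[\bv v]_1$. For the right choice of sign,
\begin{equation}\label{eq:v}
1\le s\le X,\qquad[\bv v]_2=0 .
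\end{equation}
It follows that the two forms are linearly independent modulo every prime not dividing $s$.

Let $\RR$, $\PP$, $\QQ$ be the sets of primes not dividing $gs$ in $(T_1,T_2]$, $(T_3,T_4]$, $(T_5,T_6]$ respectively. Only $O(\LL^2)$ primes divide $gs$. Hence, if $\mathcal S$ is one of these sets and $Y\ge X$, Mertens' theorem and the Tur\'an--Kubilius inequality give
\begin{equation}\label{eq:TK}
L_{\mathcal S}:=\sum_{r\in\mathcal S}\frac1r=\delta L+O(1),\qquad
\sum_{1\le n\le Y}\biggl|\frac{\#\{r\in\mathcal S:r\mid n\}}{L_{\mathcal S}}-1\biggr|\ll YL^{-1/2}.
\end{equation}

\section{Auxiliary lemmas on short arithmetic progressions}

In this section we show that $f$ cancels along most short progressions with difference $s$. Results of this type go back to Matom\"aki and Radziwi\l\l\ \cite{MR} and Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}. We need every modulus and every residue class, so we give a proof based on the following theorem.

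\begin{theorem}[\cite{OAI:QRH}]\label{thm:QRH}
No Dirichlet $L$-function, including the Riemann zeta function, has a zero with real part greater than $7/8$.
\end{theorem}

\begin{lemma}\label{lem:primes}
Let $\chi$ be a character modulo $s$, let $\chi_0$ be the principal one, and let $T_1\le T<T'\le\min(2T,T_2)$. For real $t$,
\[
\sum_{\substack{r\in\RR\\T<r\le T'}}\chi(r)r^{-\frac12+it}
=1_{\chi=\chi_0}\int_T^{T'}\frac{x^{-\frac12+it}}{\log x}\,dx+O\bigl(T^{2/5}(\LL^2+\log(|t|+2))\bigr).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:QRH} and the expansion of the logarithmic derivative over nearby zeros \cite[Lemma~11.1]{MV} show that
\[
\frac{L'}{L}(w,\chi)+\frac{1_{\chi=\chi_0}}{w-1}\ll\log\bigl(s(|\Im w|+2)\bigr)\qquad(\tfrac89\le\Re w\le2).
\]
Applying Perron's formula and moving the contour to real part $\frac89$, we get
\[
\sum_{n\le x}\Lambda(n)\chi(n)n^{it}=1_{\chi=\chi_0}\frac{x^{1+it}}{1+it}+O\bigl(x^{9/10}\log(s(|t|+2))\bigr).
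\]
Now discard the higher prime powers and the prime factors of $g$, and sum by parts with the weight $x^{-1/2}/\log x$.
\end{proof}

\begin{lemma}[Short progressions]\label{lem:AP}
Let $I=\lfloor T_3^{1/2}\rfloor$ and $IX\le Y\le T_5X$. Then
\[
\sum_{0\le n<Y}\biggl|\frac1I\sum_{i=1}^If(n+is)\biggr|\ll YL^{-1/2}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_nf(n)\psi(n)$, where $\psi(n)=I^{-1}\sum_{i=1}^I\epsilon(n-is)$ for some function $\epsilon$ supported on $[0,Y)$ with $|\epsilon|\le1$. Thus $\psi$ is supported on $[1,2Y]$, $|\psi|\le1$, and $|\psi(n+s)-\psi(n)|\le2/I$. By \eqref{eq:TK} and (i),
\begin{equation}\label{eq:AP1}
\sum_nf(n)\psi(n)=\frac{\kappa}{L_\RR}\sum_{m\ge1}f(m)\sum_{r\in\RR}\psi(rm)+O(YL^{-1/2}),
\end{equation}
as the terms with $r\mid m$ contribute $O(Y/T_1)$.

For $\alpha\in\mathbb Z/s\mathbb Z$, define $\psi(\alpha,y)$ for real $y$ by interpolating $\psi$ linearly between consecutive integers of the class $\alpha$. It vanishes for $y\ge3Y$, and $|\partial_y\psi|\le2/(Is)$. We have $\psi=\sum_\chi\psi_\chi$, where
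\[
\psi_\chi(\alpha,y)=\frac1{\varphi(s)}\sum_{u\bmod s}\overline\chi(u)\psi(u\alpha,y).
\]
Here $\psi_\chi(u\alpha,y)=\chi(u)\psi_\chi(\alpha,y)$ for units $u$. So the decomposition is orthogonal for the norm $\|F\|^2=s^{-1}\sum_\alpha\int_0^\infty|F(\alpha,y)|^2dy$.

Split $(T_1,T_2]$ into dyadic ranges $(T,T']$, and for each of them put
\[
\Psi(\alpha,y)=\sum_{\substack{r\in\RR\\T<r\le T'}}\psi(r\alpha,ry),\qquad
\Psi_0(\alpha,y)=\int_T^{T'}\frac{\psi_{\chi_0}(\alpha,xy)}{\log x}\,dx .
\]
Both vanish for $y\ge y_0:=3Y/T$. The range contributes $\sum_mf(m)\Psi(m,m)$ to the double sum in \eqref{eq:AP1}.

We first replace $\Psi$ by $\Psi_0$. Consider the Mellin transform $\int_0^\infty F(\alpha,y)y^{-1/2-it}dy$. The transform of the $\chi$-component of $\Psi-\Psi_0$ is that of $\psi_\chi$ multiplied by the error term of Lemma~\ref{lem:primes}, which is $O(T^{2/5}\LL^2(1+|t|/Y))$. By Plancherel's theorem,
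\[
\|\Psi-\Psi_0\|\ll T^{2/5}\LL^2\bigl(\|\psi\|+Y^{-1}\|y\,\partial_y\psi\|\bigr)\ll T^{2/5}\LL^2Y^{1/2}.
\]
The $y$-derivatives of $\Psi$ and $\Psi_0$ are $O(T^2/(Is))$. We replace the value at $y=m$ by the mean over $[m,m+s]$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:AP2}
\sum_{m\ge1}|\Psi(m,m)-\Psi_0(m,m)|\ll y_0^{1/2}\|\Psi-\Psi_0\|+\frac{y_0T^2}{I}\ll\frac Y{\LL^{2}} .
\end{equation}

Next, $\Psi_0(\alpha,y)$ depends on $\alpha$ only through $\gcd(\alpha,s)$. Taking $xy$ as the variable of integration and then differentiating, we find $\partial_y\Psi_0\ll T/(y\log T)$. M\"obius inversion and partial summation give
\[
\sum_{m\ge1}f(m)\Psi_0(m,m)=-\sum_{ab\mid s}\mu(b)\int_0^{y_0}\biggl(\sum_{1\le m\le y,\ ab\mid m}f(m)\biggr)\partial_y\Psi_0(a,y)\,dy .
\]
We bound the inner sum trivially for $y\le y_0/\LL$, and by (ii) otherwise. Since $\log\log3s\ll L$, we have $\sum_{a\mid s}1/a\ll L$ and $\sum_{a\mid s}(\log a)/a\ll L^2$. So the last display is
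\[
\ll\frac{Y}{\LL^{1/2}\log T}\sum_{ab\mid s}\frac{1+\log ab}{ab}\ll\frac{YL^3}{\LL^{1/2}\log T}.
\]
There are fewer than $\LL$ dyadic ranges, and $\sum_T1/\log T\ll L$. The lemma now follows from \eqref{eq:AP1} and \eqref{eq:AP2}.
\end{proof}

\section{The padded multiplier}

Choose $p\in\PP$ with probability $1/(L_\PP\,p)$. Independently, let $q$ be the product of $M=\lceil\LL^{7\delta}\rceil$ independent primes, each equal to $\ell\in\QQ$ with probability $1/(L_\QQ\,\ell)$. For a typical $n\le X$, the size of $pn$ reveals which of its prime factors is $p$. The role of $q$ is to hide this information.

\begin{lemma}\label{lem:padding}
Let $n$ be uniform on $\{1,\dots,X\}$ and independent of $(p,q)$. For every function $\Phi\colon\mathbb N\to\PP$, the probability that $\Phi(pqn)=p$ is $O(L^{-1/2})$.
\end{lemma}

\begin{proof}
For an integer $Y\in[X,T_4X]$, let $n_Y$ be uniform on $\{1,\dots,Y\}$ and independent of $q$. We claim that $qn_Y$ is $L^{-1/2}$-close to a variable whose law does not depend on $Y$.

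Choose $(\ell,m)$ uniformly among the $YL_\QQ+O(T_6)$ pairs with $\ell\in\QQ$ and $1\le\ell m\le Y$. By \eqref{eq:TK}, $\ell m$ is $L^{-1/2}$-close to $n_Y$. Let $\mathcal M$ be the set of $m$ with $T_5^2\le X/m\le T_6^{1/2}$. For $m\in\mathcal M$ the prime number theorem gives
\[
\#\{\ell\in\QQ:\ell\le Y/m\}=(1+O(\LL^{-\delta}))\frac{Y}{m\log(X/m)}.
\]
Also $\sum_{m\in\mathcal M}1/(m\log(X/m))=L_\QQ+O(1)$. Hence $m$ is $L^{-1}$-close to a variable $m'\in\mathcal M$ whose law is proportional to $1/(m'\log(X/m'))$.

Now fix $m\in\mathcal M$. The conditional law of $\ell$ has a density $\eta\ll L\LL^{6\delta}$ with respect to the law $1/(L_\QQ\,\ell)$. The product $q\ell$ is symmetric in its $M+1$ prime factors $\ell_0,\dots,\ell_M$. Its law is therefore unchanged if these factors are given the joint density $(M+1)^{-1}\sum_i\eta(\ell_i)$ with respect to the product law. This density has mean $1$ and variance at most $\max\eta/M\ll L\LL^{-\delta}$. So $q\ell m$ is $L^{-1}$-close to $q'm'$, where $q'$ is a product of $M+1$ independent primes and is independent of $m'$. The claim follows.

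Given $p$, we may therefore replace $n$ by $n_Y$ with $Y=\lfloor T_4X/p\rfloor$, at a cost of $O(L^{-1/2})$. Then $pn_Y\le T_4X$, and given $q$, each value of the pair $(p,pn_Y)$ has probability at most $2/(L_\PP T_4X)$. For each value of $pn_Y$, only one value of $p$ equals $\Phi(qpn_Y)$. The probability of this event is thus at most $2/L_\PP$.
\end{proof}

Put
\[
D=\lceil T_{14}\rceil,\qquad H=D^2,\qquad B=\lfloor L^{2/5}\rfloor .
\]
Let $\DD\subset[1,D]$ be the set of squarefree values of $d=pq$, and let $\nu(d)$ be the probability of $d$. Then $\nu(\DD)=1-O(M^2/T_5)$. We define multiplicities
\[
\mm(d)=B\lfloor D^2\nu(d)\rfloor,\qquad Z=\sum_{d\in\DD}\mm(d).
\]
We have $BD^2/2\le Z\le BD^2$, and so $\mm(d)\le2Z\nu(d)$.

\section{Setting up the dilation graph}

A \textsl{potential edge} is a tuple
\[
e=(d,i,\bv w,\bv c),\qquad d=pq\in\DD,\quad1\le i\le\mm(d),\quad\bv w\in[0,H)^N,\quad\bv c\in[0,d)^N .
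\]
Its \textsl{colour} is $p$. Its endpoints are the two \textsl{vertices} $(1,z_1(e))$ and $(2,z_2(e))$, where
\[
z_j(e)=[\bv w+g\bv c]_j\in[0,gX).
\]
The number $V$ of potential edges satisfies $\log V\ll N\log D\ll\LL^{0.0514}$.

An \textsl{environment} is a family $\omega=(\omega_r)_{r\in\PP\cup\QQ}$ with $\omega_r\in(\mathbb Z/r\mathbb Z)^N$. Let $G(\omega)$ be the bipartite multigraph formed by the potential edges with
\[
\omega_r+\bv w+g\bv c\equiv\bv 0\pmod r\quad\text{for all }r\mid d .
\]
Each $(d,i,\bv w)$ admits exactly one $\bv c$, so $G(\omega)$ has $W:=ZH^N$ edges. A prime $r\in\PP\cup\QQ$ is \textsl{present} at the vertex $(j,z)$ if $[\omega_r]_j+z\equiv0\pmod r$. For an edge of $G(\omega)$, all prime factors of $d$ are present at both endpoints.

We use two laws for $\omega$. In the \textsl{arithmetic model}, $\bv b$ is uniform on $[0,g-2H)^N$ and $\omega_r=\bv b\bmod r$. In the \textsl{independent model}, the $\omega_r$ are independent and uniform. In the arithmetic model, every edge of $G(\omega)$ has
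\begin{equation}\label{eq:edge}
\bv b+\bv w+g\bv c=d\bv a\ \text{ with }\bv a\in[0,g)^N,\qquad[\bv b]_j+z_j(e)=d[\bv a]_j .
\end{equation}
Up to translation, it joins $dn$ to $dn^\pi$, where $n=[\bv a]_1$.

In either model, we form a second environment $\omega'$ by keeping $\omega'_\ell=\omega_\ell$ for $\ell\in\QQ$ and choosing new, independent and uniform $\omega'_p$ for $p\in\PP$. Write
\[
G=G(\omega),\qquad G'=G(\omega'),\qquad\sigma(e)=1_{e\in G}-1_{e\in G'} .
\]
The main estimate says that bounded functions of the endpoints cannot distinguish $G$ from $G'$. It is proved in Section~\ref{sec:trace}.

\begin{proposition}\label{prop:graph}
Let $\theta\colon\DD\to\mathbb C$ have modulus $1$. In the arithmetic model,
\[
\E\sup_{|\phi_1|,|\phi_2|\le1}\biggl|\sum_e\sigma(e)\theta(d)\phi_1(z_1(e))\phi_2(z_2(e))\biggr|\ll WL^{-1/100}.
\]
\end{proposition}

We begin by showing that a single colour rarely dominates a vertex. Let $\Theta(G)$ be the sum, over all vertices, of the largest number of edges of $G$ of one colour at that vertex.

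\begin{lemma}\label{lem:Theta}
In the arithmetic model, $\E\,\Theta(G)\ll WL^{-1/2}$.
\end{lemma}

\begin{proof}
Label the vertex $(j,z)$ by $u=[\bv b]_j+z$. By \eqref{eq:edge}, an edge at this vertex is determined by $(d,i)$, and $u=dn$ with $0\le n<X$. The vertex therefore contributes at most
\[
2Z\beta(u),\qquad\beta(u):=\max_{p\in\PP}\sum_{\substack{d\in\DD,\ p\mid d\\d\mid u,\ u<dX}}\nu(d).
\]
Lemma~\ref{lem:padding}, with $\Phi(u)$ a maximizing prime, gives $\sum_{u\ge0}\beta(u)\ll XL^{-1/2}$.

The lowest $N$ digits of $u$ are the coordinates of $\bv b$, in an order fixed by $j$, each increased by an integer in $[0,H+D)$. So for given $j$, a given $u$ occurs as a label with probability at most $(H+D)^N/(g-2H)^N\ll H^N/X$. It remains to sum over $j$ and $u$.
\end{proof}

\section{Comparison of the two models}

A \textsl{query} at a vertex returns all primes $r$ present there for $\omega$, together with their $\omega_r$. Once the $\omega'_p$ with $p\in\PP$ are known, one query determines all edges of $G$ and $G'$ at the vertex. Put $K=\LL^{9/10}$. We call a random variable \textsl{local} if it can be computed by at most $K$ queries, each chosen in the light of the earlier answers. The computation may freely use the $\omega'_p$ and any other random data that are independent of $\omega$ and have the same law in both models.

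\begin{lemma}\label{lem:transfer}
The expectations in the two models of a local variable bounded by $1$ differ by $O(e^{-K})$.
\end{lemma}

\begin{proof}
Fix the auxiliary data and put $J=\lceil\LL^{19/20}\rceil$, so that $KL=o(J)$. A product of at most $2J$ primes of $\PP\cup\QQ$ is at most $g^{1/4}$. Hence an event involving at most $2J$ of the $\omega_r$ has the same probability in both models, up to a factor $1+O(g^{-1/2})$.

Consider a possible sequence of answers. Let $\mathcal S$ be the set of primes appearing in it, and suppose that $|\mathcal S|\le J$. The sequence occurs exactly when $\omega_r$ has a prescribed value for each $r\in\mathcal S$, and no other prime is present at any of the queried vertices. Let $\beta_r\le K/r$ be the proportion of values of $\omega_r$ thus forbidden for $r\notin\mathcal S$. Then $\sum\beta_r\le KL$. With $\Pi=\prod_{r\in\mathcal S}r^{-N}$, the probability of the sequence in the independent model is
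\[
\Pi\prod_{r\notin\mathcal S}(1-\beta_r)\ge\Pi e^{-2KL}.
\]
Apply the Bonferroni inequalities of orders $J-1$ and $J$ to the forbidden events, in both models. They show that the two probabilities differ by
\[
\ll\Pi\biggl(g^{-1/2}e^{KL}+\frac{(KL)^J}{J!}\biggr).
\]
Their ratio is therefore $1+O(e^{-J})$.

It remains to treat $|\mathcal S|>J$. In the independent model, given the earlier answers, the $\omega_r$ not yet returned are independent and uniform on sets of density at least $\frac12$. The next query returns such an $r$ with probability at most $2/r$. Hence $\E\,2^{|\mathcal S|}\le e^{2KL}$, and $|\mathcal S|>J$ has probability at most $e^{2KL}2^{-J}\ll e^{-K}$. By taking complements, the same holds in the arithmetic model. So the sequences of answers in the two models are $e^{-K}$-close.
\end{proof}

\section{Bad edges}

The graph $G\cup G'$ has at most $2W$ edges. Its degrees are multiples of $B$, since every $\mm(d)$ is. At each vertex, independently, order the potential edges uniformly at random, and use this order to cut the edges of $G\cup G'$ into consecutive groups of $B$. Taking the groups as new vertices, we obtain a $B$-regular bipartite multigraph $\Gamma$ with the same edges. It has at most $2W/B$ vertices on each side.

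Let $R$ be the least integer with $B^{R/8}\ge2\LL^{0.052}$, and let $k$ be the least multiple of $2R$ with $k\ge\LL^{0.052}$. Then $R\ll L$, and
\begin{equation}\label{eq:sizes}
k\le B^{R/8},\qquad V\le2^k,\qquad kB^{2R}\ll B^2\LL^{0.884}=o(K),\qquad V^2B^k\le e^{K}.
\end{equation}

By a \textsl{path} we mean a walk in which consecutive edges are distinct. An edge of $\Gamma$ is \textsl{bad} if it is the first edge of a path $e_1,\dots,e_m$ with $2\le m\le2R$, in which $e_1,\dots,e_{m-1}$ have distinct colours and $e_m$ has the colour of $e_1$. Let $\Gamma_0$ be $\Gamma$ without its bad edges. A shortest path with a repeated colour has the form just described. So every path of length at most $2R$ in $\Gamma_0$ has distinct colours.

\begin{lemma}\label{lem:bad}
In the arithmetic model, the expected number of bad edges is $O(WL^{-1/10})$.
\end{lemma}

\begin{proof}
Whether a potential edge is a bad edge of $\Gamma$ is decided by $O(B^{2R})$ queries. By Lemma~\ref{lem:transfer} and \eqref{eq:sizes}, we may work in the independent model. Lemma~\ref{lem:Theta} holds there too, because $\Theta(G)$ is a sum of at most $2V$ local variables bounded by $V$. In this model $G'$ has the same law as $G$.

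First let $m=2$. Take a vertex of $G\cup G'$ of degree $\Delta>0$, with $\Delta_p$ edges of colour $p$. The expected number of ordered pairs of distinct edges there with the same colour and the same group is
\[
\sum_p\Delta_p(\Delta_p-1)\frac{B-1}{\Delta-1}\le B\max_p\Delta_p .
\]
So this case contributes at most $B\,\E(\Theta(G)+\Theta(G'))\ll WL^{-1/10}$.

Now let $m\ge3$, and let $x_i$ be the vertex of $G\cup G'$ reached after the edge $e_i$. For the rest of the proof, ``present'' means present for $\omega$ or for $\omega'$. If $x_1,\dots,x_{m-1}$ are distinct, let $\gamma=(e_2,\dots,e_{m-1})$ and let $p$ be the colour of $e_1$. It is present at $x_1$ and $x_{m-1}$. Otherwise, take the least $j$ such that $x_j=x_i$ for some $1\le i<j$. Then $i\le j-2$. Let $\gamma=(e_2,\dots,e_{j-1})$ and let $p$ be the colour of $e_j$. It is present at $x_i$ and $x_{j-1}$.

In both cases $\gamma$ is a non-empty path in $\Gamma$ with at most $2R$ underlying vertices, all distinct. The prime $p$ is not a colour of $\gamma$, but is present at two of these vertices. Such a pair $(\gamma,p)$ accounts for at most $B$ edges $e_1$, so it suffices to count the pairs.

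Fix a path $\gamma$ of potential edges with at most $2R$ vertices, all distinct, and fix $p\in\PP$ that is not a colour of $\gamma$. Given $\omega$ and $\omega'$, the probability that $\gamma$ is a path in $\Gamma$ is
\[
w(\gamma)=1_{\gamma\subset G\cup G'}\prod_{x}\frac{B-1}{\deg x-1},
\]
where $x$ runs over the inner vertices of $\gamma$. Define $w_p(\gamma)$ in the same way, but omit the edges of colour $p$ from the degrees. Then $w_p(\gamma)$ is independent of $(\omega_p,\omega'_p)$, and $w(\gamma)\le w_p(\gamma)$. Equality holds when $p$ is present at no vertex of $\gamma$, an event of probability at least $1-4R/p\ge\frac12$. Therefore $\E w_p(\gamma)\le2\,\E w(\gamma)$. The probability that $(\gamma,p)$ is one of our pairs is thus at most
\[
2\,\E w(\gamma)\cdot\mathbb P(p\text{ is present at two vertices of }\gamma).
\]

The two linear forms are independent modulo $p$. So $p$ is present at two given distinct vertices $(j,z)$ and $(j',z')$ with probability at most
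\[
\frac4{p^2}+\frac2p\,1_{j=j',\ p\mid z-z'} .
\]
If $j=j'$, then $0<|z-z'|<gX$. The sum of this bound over $p\in\PP$ is therefore $O(\LL^2/T_3)$. Finally, $\sum_\gamma\E w(\gamma)\ll WB^{2R}$, since $\Gamma$ is $B$-regular. The case $m\ge3$ contributes $O(WB^{2R+1}R^2\LL^2/T_3)=O(W/\LL)$.
\end{proof}

\section{The trace bound}\label{sec:trace}

Call a walk \textsl{even} if it uses every colour an even number of times.

\begin{lemma}\label{lem:even}
At most $(8B^{39/40})^k$ even walks of length $k$ in $\Gamma_0$ start at a given vertex.
\end{lemma}

\begin{proof}
Two different non-empty paths of length at most $R$ from the same vertex end with different colours. This is clear if one extends the other. Otherwise, remove their common initial segment. The two remainders form one path of length at most $2R$, which has distinct colours.

Cut the walk into $k/R$ blocks of length $R$. Consider one block, with the preceding steps fixed. Let $\mathcal O$ be the set of colours used an odd number of times before it, so $|\mathcal O|\le k$. Cancelling immediate reversals reduces the block to a path $\gamma$. The block replaces $\mathcal O$ by its symmetric difference with the set of colours of $\gamma$.

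Call the block \textsl{growing} if $\gamma$ has length at least $3R/4$ and no edge of $\gamma$ in a position greater than $R/4$ has its colour in $\mathcal O$. A growing block increases $|\mathcal O|$ by at least $R/4$, and any block decreases it by at most $R$. In an even walk $\mathcal O$ is empty at both ends, so at least one fifth of the blocks are not growing.

We count the choices for a block that is not growing. Each step either lengthens the current reduced path, in at most $B$ ways, or shortens it, in one way. There are at most $2^R$ patterns of these two kinds of step. Fix one. If $\gamma$ is shorter than $3R/4$, then fewer than $7R/8$ steps lengthen the path, which leaves at most $B^{7R/8}$ choices. Otherwise $\gamma$ has an initial segment of length $j>R/4$ whose last colour lies in $\mathcal O$. By the first paragraph there are at most $k$ such segments. The pattern determines the $j$ steps that lay down the segment, so there are at most $kB^{3R/4}\le B^{7R/8}$ choices, by \eqref{eq:sizes}.

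A block that is not growing thus has at most $4^RB^{7R/8}$ choices, and any block has at most $B^R$. Summing over the sets of blocks that are not growing, we get at most $2^{k/R}4^kB^{k-k/40}$ even walks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $\mathsf A$ be the Hermitian adjacency matrix of $\Gamma_0$ in which an edge has weight $\sigma(e)\theta(d)$ from side $1$ to side $2$, and the conjugate weight in the other direction. Regard $\phi_1$ and $\phi_2$ as functions on the groups. The supremum in the proposition is then at most
\begin{equation}\label{eq:split}
\#\{\text{bad edges}\}+\frac{2W}B\|\mathsf A\|.
\end{equation}
As $k$ is even, $\|\mathsf A\|^k\le\operatorname{tr}\mathsf A^k$. The trace is the total weight of the closed walks of length $k$ in $\Gamma_0$.

In the independent model, exchanging $\omega_p$ and $\omega'_p$ preserves the law. It leaves $G\cup G'$, $\Gamma$ and $\Gamma_0$ unchanged, and it changes the sign of $\sigma$ exactly on the edges of colour $p$. If we average over all sets of such exchanges, only the even walks survive. Lemma~\ref{lem:even} gives
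\[
\E\operatorname{tr}\mathsf A^k\le2V(8B^{39/40})^k .
\]

A walk is specified by its first oriented potential edge and, at each later step, the position of the next edge in the current group. Following these instructions and testing each edge for badness takes $O(kB^{2R})$ queries. So $\operatorname{tr}\mathsf A^k$ is a sum of at most $2VB^k$ local variables bounded by $1$. By Lemma~\ref{lem:transfer} and \eqref{eq:sizes}, its expectation changes by $O(1)$ when we pass to the arithmetic model. Since $V\le2^k$, in that model
\[
\E\|\mathsf A\|\le(\E\operatorname{tr}\mathsf A^k)^{1/k}\ll B^{39/40}.
\]
By Lemma~\ref{lem:bad}, the expectation of \eqref{eq:split} is $\ll W(L^{-1/10}+B^{-1/40})\ll WL^{-1/100}$.
\end{proof}

\section{Proofs of the theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the arithmetic model. Put $\theta(d)=\kappa^{M+1}\prod_{r\mid d}\overline{h_r}$ and
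\[
S(G)=\frac1W\sum_{e\in G}\theta(d)\,f([\bv b]_1+z_1(e))\,h([\bv b]_2+z_2(e)),
\]
and define $S(G')$ by the same formula with $e\in G'$. Proposition~\ref{prop:graph} gives
\begin{equation}\label{eq:compare}
\E S(G)=\E S(G')+O(L^{-1/100}).
\end{equation}
Both expectations are averages over the $W$ triples $(d,i,\bv w)$. Fix a triple, with $d=pq$. Its term depends on $\bv b$ only through $\bv x=\bv b+\bv w$. At a cost of $O(NH/g)$, we may take $\bv x$ uniform on $[0,g)^N$. Note that $(\bv x,\bv c)\mapsto\bv x+g\bv c$ is a bijection from $[0,g)^N\times[0,d)^N$ to $[0,dg)^N$.

For $G$, we get $\bv x+g\bv c=d\bv a$ with $\bv a$ uniform on $[0,g)^N$. The term is $\theta(d)f(dn)h(dn^\pi)$ with $n$ uniform on $[0,X)$. By (i) it equals $f(n)h(n^\pi)$ unless $\gcd(d,nn^\pi)>1$, which has probability $O(M/T_3)$. Hence
\begin{equation}\label{eq:SG}
\E S(G)=\frac1X\sum_{0\le n<X}f(n)h(n^\pi)+O(\LL^{-1}).
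\end{equation}

For $G'$, the vector $\bv c$ is uniform among the $p^N$ solutions of $\bv x+g\bv c\equiv\bv0\pmod q$. So $\bv x+g\bv c=q\bv a$ with $\bv a$ uniform on $[0,pg)^N$. The probability that $\gcd(q,[\bv a]_1)>1$ is $O(M/T_5)$, as one sees by varying $a_0$. By (i), the expected term has modulus
\[
\bigl|\E f([\bv a]_1)h(q[\bv a]_2)\bigr|+O(\LL^{-1}).
\]
For $1\le j\le I$, the vector $\bv a+j\bv v$ is $(I/p)$-close to $\bv a$. By \eqref{eq:v}, this shift adds $js$ to the first form and fixes the second. Averaging over $j$, we bound the last display by
\[
\E\biggl|\frac1I\sum_{j=1}^If([\bv a]_1+js)\biggr|+O(\LL^{-1}).
\]
Now $0\le[\bv a]_1<2pX$. A given value of $[\bv a]_1$ leaves at most $p$ choices for each of $a_0,\dots,a_{N-2}$ in turn, and then determines $a_{N-1}$. So each value has probability at most $1/(pX)$. Lemma~\ref{lem:AP} with $Y=2pX$ gives $\E S(G')\ll L^{-1/2}$. Together with \eqref{eq:compare} and \eqref{eq:SG}, this proves the theorem.
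\end{proof}

In the two remaining proofs we give all functions the value $0$ at $0$. Condition (ii) is trivial when $\log m>\LL^{1/2}$. In checking it, we may therefore assume that $\log m\le\LL^{1/2}$, so that $x=y/m$ satisfies $\log x=\log X+O(\LL^{1/2})$.

\begin{proof}[Proof of Corollary~\ref{cor:chowla}]
For each prime $r\le\exp(\LL^{1/2})$, replace $h(r)$ by an independent random number of modulus $1$ with mean $h(r)$. Keep the values at all other prime powers. The resulting multiplicative function has mean $h(n)$ at every $n$. So we may assume that $h$ satisfies (i). Both $\lambda$ and $\mu$ satisfy (i) with $\kappa=-1$.

For $\lambda$, condition (ii) follows from $\sum_{n\le x}\lambda(n)\ll x/\log x$. For $\mu$, let $a$ run over the integers all of whose prime factors divide $m$. The prime number theorem gives
\[
\sum_{n\le x}\mu(mn)=\mu(m)\sum_a\sum_{n\le x/a}\mu(n)\ll\frac x{\log x}\sum_a\frac{1+\log a}{a}\ll\frac{x(1+\log m)}{\log x}.
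\]
Theorem~\ref{thm:main} thus applies with an absolute constant $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dickman}]
We may assume that $g$ is large in terms of $u$ and $v$. For $n\ge1$, put
\[
f(n)=1_{P^+(n)\le X^{1/u}}-\rho(u),\qquad h(n)=1_{P^+(n)\le X^{1/v}} .
\]
Condition (i) holds with $\kappa=h_r=1$. For $\log m\le\LL^{1/2}$ we have $f(mn)=f(n)$. Dickman's theorem \cite[Theorem~7.2]{MV} states that
\[
\#\{1\le n\le x:P^+(n)\le x^{1/t}\}=\rho(t)x+O(x/\log x)
\]
uniformly for bounded $t$. As $\rho$ is Lipschitz, $\sum_{n\le x}f(mn)\ll_ux\LL^{-1/2}$, which gives (ii). Since $n\mapsto n^\pi$ permutes $[0,X)$, we also have $\sum_{n<X}h(n^\pi)=\rho(v)X+O_v(X/\log X)$. The required count equals
\[
\rho(u)\sum_{n<X}h(n^\pi)+\sum_{n<X}f(n)h(n^\pi),
\]
and Theorem~\ref{thm:main} bounds the second sum.
\end{proof}

\end{document}
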